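\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}

\title{Horikawa Surfaces via an Explicit \\ $\mQ$-Gorenstein Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give an elementary proof of the theorem of Lee and Park that the
 rational blow-down leading from the elliptic surface $E(n)$ to the
 Horikawa surface $H(n)$ is realized by a $\mQ$-Gorenstein smoothing.
 The smoothing is a double cover of the compactified level sets of
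 one trinomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

 R.~Fintushel and R.~Stern~\cite{FS} obtained the smooth $4$-manifold
 underlying the Horikawa surface $H(n)$ by rationally blowing down, in the
 elliptic surface $E(n)$, two disjoint copies of the chain
 \[ C_{n-2}:\qquad \overset{-n}{\circ}-
    \underbrace{\overset{-2}{\circ}-\cdots-\overset{-2}{\circ}}_{n-4}. \]
 Y.~Lee and J.~Park~\cite{LP} made this surgery holomorphic. They realized
 $E(n)$ as a double cover of a rational surface $Z_n$ containing one such
 chain. Contracting the chains gives a double cover $X_n\to Y_n$, and their
 theorem says that $X_n$ has a $\mQ$-Gorenstein smoothing to $H(n)$.

 Let us fix the meaning of $H(n)$. Write $C_0$ and $f$ for a section of
 square $-e$ and a fiber of the Hirzebruch surface $\mF_e$.
 In~\cite{FS, LP}, $H(n)$ is specified as the double cover of $\mF_{n-3}$
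 with branch class $6C_0+(4n-8)f$. For a complex surface this has to be read
 up to deformation of the base, because for $n\ge 8$ every effective divisor
 in that class contains $2C_0$. When $\mF_{n-3}$ is deformed to $\mF_e$,
 where $e\equiv n-3 \pmod 2$, the class keeps its degree $6$ on $f$ and its
 square $12n+12$, so it becomes
 \begin{equation}
 \label{eq-class}
   6C_0+(n+1+3e)f .
 \end{equation}
 Thus a {\it Horikawa surface $H(n)$} is a double cover of such an $\mF_e$
 branched along a nonsingular connected curve of class~\eqref{eq-class}.

 The proof in~\cite{LP} uses Reider's theorem to find the branch curve and
 Manetti's unobstructedness theorem to smooth $Y_n$. It recognizes the
 general fiber by means of Milnor fibers, the theorem of Fintushel and Stern,
 and Horikawa's classification. Later Monreal, Negrete and
 Urz\'ua~\cite{MNU} determined the moduli component of the general fiber by
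 flipping the smoothing of $Y_n$. Akaike, Enokizono, Hattori and
 Koto~\cite{AEHK} smoothed a much larger class of surfaces with an
 involution, using vanishing theorems and deformations of log pairs.

 The purpose of this article is to replace the obstruction theory, the
 topology and the classification by a formula. The polynomial
 \[ t=ru+s^2u^2-s^{n-2}v \]
 is a function on two quotients of open subsets of $\mC^4$ by $\mC^*$, which
 differ only along a curve in $\{t=0\}$. On one quotient its level sets
 complete to Hirzebruch surfaces (Section~2). On the other, the zero level
 completes to $Y_n$, as a comparison of three affine charts shows
 (Section~3). Moreover the branch class on $Y_n$ is twice the sum of two
 nonsingular rational curves, and both are visible in every fiber. These two
 curves give the existence of the branch curve, its extension to the family,
 and its class on the general fiber.

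 The plan of smoothing $Y_n$ and carrying the branch curve along by the
 vanishing of an $H^1$ is that of~\cite{LP}. The passage between the two
 quotients is a toric antiflip, in its standard description
 (cf.~\cite{Tha}). That degenerations of this kind come from smooth families
 by antiflips is known from the work of Hacking, Tevelev and
 Urz\'ua~\cite{HTU, Urz}; see also~\cite{MNU, Zun}. What we add is the
 explicit model and its use; no result of these papers is needed.
 We prove the theorem of Lee and Park for all of their surfaces $X_n$, whose
 definition is recalled in Section~3, and we also determine the base of the
 resulting double cover.

\begin{theorem}
\label{thm-main}
 Let $n\ge 5$. The surface $X_n$, which is $E(n)$ with two disjoint chains
 $C_{n-2}$ contracted, has a $\mQ$-Gorenstein smoothing of both of its
 singular points whose general fiber is a Horikawa surface $H(n)$.
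 This fiber is a double cover of $\mF_0$ if $n$ is odd, and of $\mF_1$ if
 $n$ is even.
\end{theorem}

\bigskip

\section{An explicit $\mQ$-Gorenstein smoothing}
\label{sec-2}

 In this section we build a degeneration of Hirzebruch surfaces together
 with two divisors on it. We work over $\mC$.

\medskip

 \noindent {\bf Definition.} A {\it $\mQ$-Gorenstein smoothing} of a normal
 projective surface $X$ is a flat projective family $\cX\to T$ over a disk
 such that $\cX_0\cong X$, the fibers $\cX_t$ with $t\ne 0$ are nonsingular,
 and $K_{\cX}$ is $\mQ$-Cartier.

\medskip

 Fix $n\ge 5$ and put $m=n-2$. Let $\mC^*$ act on $\mC^4$ with weights
 $(1,1,-1,-m)$ on the coordinates $(r,s,u,v)$, and set
 \[ W^+=\{(r,s)\ne 0\}/\mC^*, \qquad W^-=\{(u,v)\ne 0\}/\mC^* . \]
 These threefolds contain the curves $\Gamma^+=\{u=v=0\}$ and
 $\Gamma^-=\{r=s=0\}$ respectively, and
 $W^+\setminus\Gamma^+=W^-\setminus\Gamma^-$.
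 The charts $r=1$ and $s=1$ of $W^+$ and the chart $u=1$ of $W^-$ are copies
 of $\mC^3$. The chart $v\ne 0$ of $W^-$ is $\mC^3/\mu_m$, and its origin
 $P=[0,0,0,1]$ is the only point not lying in one of the other three charts.
 We use the invariant functions
 \begin{equation}
 \label{eq-t}
   t=ru+s^2u^2-s^mv, \qquad x=r/s .
 \end{equation}
 The change of variables in the next lemma is a classical one in affine
 geometry (cf.~\cite{Rus}).

\begin{lemma}
\label{lem-2.1}
 The map $(x,t): W^+\to\mP^1\times\mC$ is a bundle of affine lines. It has
 fiber coordinates $su$ over $x\ne\infty$ and $w$ over $x\ne 0$, where
 $w=x^{m+1}su$ on $\{t=0\}$.
\end{lemma}

\begin{proof}
 In the chart $s=1$ we can solve~\eqref{eq-t} for $v$, so $x,t,su$ are
 coordinates.

 In the chart $r=1$ we have $t=u+s^2u^2-s^mv$. The substitution
 $u\mapsto u+s^2u^2$ is invertible over $\mC[s]/(s^m)$, since it is the
 identity modulo the nilpotent element $s$. So there is a polynomial
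 $\phi(s,t)$ with $\phi(s,0)=0$ such that
 \[ \phi(s,u+s^2u^2)\equiv u, \qquad
    \phi(s,t)+s^2\phi(s,t)^2\equiv t \pmod{s^m}. \]
 By the first congruence, $w=(u-\phi(s,t))/s^m$ is a polynomial in $s,u,v$.
 Conversely $u=\phi+s^mw$ and, by the second congruence,
 $v=(u+s^2u^2-t)/s^m$ are polynomials in $s,t,w$. Hence $s,t,w$ are
 coordinates. The functions $s$ and $u$ of this chart are the invariants
 $1/x$ and $x\cdot su$. So the transition function is
 $w=x^{m+1}su-x^m\phi(1/x,t)$, which is affine in $su$.
\end{proof}

 Adding the section at infinity $\cB$, we get a $\mP^1$-bundle
 $\cP=W^+\cup\cB$ over $\mP^1\times\mC$. Now we replace $\Gamma^+$ by
 $\Gamma^-$. That is, we define
 \[ \cY=(\cP\setminus\Gamma^+)\cup W^- , \]
 glued along $W^+\setminus\Gamma^+=W^-\setminus\Gamma^-$. Let
 $\cA\subset\cY$ be the closure of $\{v=0\}\subset W^-$. The divisors $\cA$
 and $\cB$ avoid $P$, the only singular point of $\cY$, so they are Cartier.

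\begin{proposition}
\label{pro-2.1}
 \begin{enumerate}
 \item The map $t:\cY\to\mC$ is proper and flat, and it is smooth outside
  $P$. The divisor $K_{\cY}$ is $\mQ$-Cartier and the fiber $\cY_0$ is
  normal.
 \item All the curves $\cA_t$ and $\cB_t$ are reduced and irreducible. For
  $t\ne 0$, $\cY_t$ is a Hirzebruch surface on which $\cA_t\cdot f=2$ and
  $\cB_t\cdot f=1$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 (1) The invariant inequality $(|r|+|s|)(|u|+|v|^{1/m})\le 1$ defines
 neighborhoods $N^{\pm}$ of $\Gamma^{\pm}$ in $W^{\pm}$. They are compact, as
 one sees by scaling the first, respectively the second, factor to $1$.
 Since $\cY$ is obtained from $\cP$ by exchanging $N^+$ for $N^-$, it is
 Hausdorff and $t$ is proper. A nonconstant function on a variety is flat.
 The map $t$ is smooth on $\cP$, and also on the chart $u=1$, where
 $\partial t/\partial r=1$. Finally, near $P$ the threefold is
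 $\mC^3/\mu_m$, so $K_{\cY}$ is $\mQ$-Cartier. There $\cY_0$ is the quotient
 by $\mu_m$ of the normal surface $r'u=s^m$, where $r'=r+s^2u$.

 (2) For $t\neq 0$ we have $\cY_t=\cP_t$, so only the claims on $\cA_t$ need
 proof. The curve $\cA_t\cap W^-$ is the parabola $v=0$, $r+s^2=t$ in the
 chart $u=1$. In the chart $s=1$ the equation of $\cA$ is $u^2+xu=t$, which
 is monic of degree two in the fiber coordinate. Hence $\cA_t$ does not
 contain $\cB_t=\cY_t\setminus W^-$, and $\cA_t\cdot f=2$ for $t\ne 0$.
\end{proof}

\bigskip

\section{Construction of the Horikawa surfaces}
\label{sec-3}

 We begin with the case $n=4$, which lies outside Theorem~\ref{thm-main} and
 is treated separately in~\cite{LP}. In coordinates it reads as follows.

\medskip

 \noindent {\bf Example.} Here $Y_4$ is $\mF_4$ with $C_0$ contracted, that
 is, the surface $x_0x_2=x_1^2$ in $\mP(1,1,1,2)$. Its double cover $X_4$ is
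 given by $z^2=g(x_0,x_1,x_2,y)$, where $g$ has degree $8$ and cuts out a
 nonsingular curve missing the vertex. For small $t$, the equations $z^2=g$
 and $x_0x_2-x_1^2=ty$ define a family whose total space has just two
 singular points, both of the form $\mC^3/\mu_2$. For $t\ne 0$ we can
 eliminate $y$, and the fiber is a double plane branched along a nonsingular
 octic.

\medskip

 From now on $n\ge 5$. We recall the surfaces of~\cite{LP}. Cover
 $\mF_n\setminus C_0$ by two planes with coordinates $(x,y)$ and
 $(1/x,\,y/x^n)$. Lee and Park take an irreducible curve
 $D\in|4(C_0+nf)|$ whose only singularities are two points $p,q$ on the fiber
 $x=0$. At each of them $D$ has two nonsingular branches transverse to the
 fiber, which meet with multiplicity $1$ at $p$ and $n-4$ at $q$. After an
 automorphism $y\mapsto cy+h(x)$ with $\deg h\le n$, we may assume that
 $p=(0,0)$ and that both branches at $q$ satisfy
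 $y\equiv -1 \pmod{x^{n-4}}$.

 Accordingly, let $\pi:Z_n\to\mF_n$ be the blow-up of $(0,0)$ followed by
 $n-4$ successive blow-ups along the section $y=-1$ over the point $(0,-1)$.
 This surface does not depend on $D$. The proper transforms of $C_0$, of the
 fiber $x=0$, and of the first $n-5$ exceptional curves over $(0,-1)$ form a
 chain $C_{n-2}$. Let $E_1$ and $E_2$ be the two remaining exceptional
 curves. Contracting the chain gives a normal projective surface $Y_n$ with
 one singular point~\cite{Art}.

 Let $A$ and $B$ be the proper transforms of the sections $y=-1$ and $y=0$.
 They are nonsingular rational curves disjoint from the chain, so we also
 regard them as curves on $Y_n$. From the blow-ups we read off
 \begin{equation}
 \label{eq-AB}
  A^2=4,\quad B^2=n-1,\quad A\cdot B=n,\quad K_{Z_n}+A+B\sim(n-2)\pi^*f .
 \end{equation}
 Each center of a blow-up is a double point of $D$ and lies on exactly one of
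 the two sections. So the proper transform of $D$ is a nonsingular member of
 $|2A+2B|$, disjoint from the chain.

\begin{lemma}
\label{lem-3.1}
 We have $H^1(Y_n,\cO_{Y_n}(iA+jB))=0$ for all $i,j\ge 0$, and the linear
 systems $|A|$ and $|B|$ on $Y_n$ have no base points.
\end{lemma}

\begin{proof}
 The group $H^1(\cO_{Y_n})$ injects into $H^1(\cO_{Z_n})=0$. Let $M=iA+jB$
 and let $C$ be $A$ or $B$. In the exact sequence
 \[ 0\to\cO_{Y_n}(M)\to\cO_{Y_n}(M+C)\to\cO_C(M+C)\to 0 \]
 the last term has nonnegative degree on $C\cong\mP^1$, so the vanishing
 follows by induction on $i+j$. For $M=0$ the sequence shows that $|C|$ cuts
 out a complete linear system on $C$. Hence $|C|$ has no base points.
\end{proof}

 By Bertini's theorem, a general member of $|2A+2B|$ is nonsingular and
 irreducible, misses the singular point, and meets each $E_i$ transversally
 in two points. Its image in $\mF_n$ is a curve $D$ as above, so such curves
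 exist.

 Now let $\Delta\in|2A+2B|$ be {\it any} nonsingular curve missing the
 singular point of $Y_n$, and let $X_n\to Y_n$ be the double cover defined by
 $\Delta$ and $\cO_{Y_n}(A+B)$. Consider its pull-back to $Z_n$.
 By~\eqref{eq-AB} it is a relatively minimal elliptic surface over $\mP^1$.
 The chain lifts to two disjoint copies of $C_{n-2}$, and the lifts of $C_0$
 are sections of square $-n$. So this surface is an $E(n)$, and we have a
 diagram
 \[\begin{array}{ccccc}
    & & E(n) & \longrightarrow & X_n \\
    & & \downarrow & & \downarrow\\
   \mF_n & \stackrel{\pi}{\longleftarrow} & Z_n & \longrightarrow & Y_n
 \end{array}\]
 in which the top arrow contracts the two chains. Every surface $X_n$
 of~\cite{LP} is of this form.

\begin{proposition}
\label{pro-3.1}
 There is an isomorphism $\cY_0\cong Y_n$ which takes $\cA_0$ to $A$ and
 $\cB_0$ to $B$.
\end{proposition}

\begin{proof}
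 The nonsingular locus $Z_n\setminus C_{n-2}$ of $Y_n$ is covered by three
 affine open sets, with coordinate rings
 \[ R_1=\mC\Big[\frac1x,\ \frac{y}{x^n}\Big],\qquad
    R_2=\mC\Big[x,\ \frac yx\Big],\qquad
    R_3=\mC\Big[x,\ \frac{y+1}{x^{n-4}},\ \frac1y\Big]. \]
 Indeed, the first is the part over $x\ne 0$. The other two come from the
 usual charts of the blow-ups, and in them $x=0$ defines
 $E_1\setminus C_{n-2}$ and $E_2\setminus C_{n-2}$.

 We find the same three rings on $\cY_0\setminus\{P\}$. Put $x=r/s$ as before
 and $y=r/(s^2u)$. In the coordinates of Lemma~\ref{lem-2.1}, $\Gamma^+$ is
 the zero section of $\cP_0$. So $\cP_0\setminus\Gamma^+$ is the union of two
 planes, with fiber coordinates
 \[ \frac1w=\frac{1}{x^{m+1}su}=\frac{y}{x^n}
    \qquad\text{and}\qquad \frac1{su}=\frac yx . \]
 Their rings are $R_1$ and $R_2$. It remains to cover
 $\Gamma^-\setminus\{P\}$. In the chart $u=1$ the surface $\cY_0$ is the
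 graph $r=s^mv-s^2$. This is a plane with coordinates $(s,v)$, on which
 \[ y=s^{n-4}v-1,\qquad x=sy . \]
 Its open subset $y\neq 0$ contains the line
 $\{s=0\}=\Gamma^-\setminus\{P\}$. The ring $\mC[s,v,1/y]$ of this subset is
 $R_3$, because $s=x/y$ and $v=y^{n-4}(y+1)/x^{n-4}$.

 Thus the nonsingular loci of $\cY_0$ and $Y_n$ are isomorphic. Each surface
 is the one-point compactification of its nonsingular locus, so the
 isomorphism extends to a homeomorphism. This is an isomorphism since both
 surfaces are normal. Finally $\cB_0$ is given by $y/x=0$ in the second open
 set and $\cA_0$ by $v=0$ in the third, so they correspond to $B$ and $A$.
\end{proof}

 It remains to take the double cover of the whole family.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 Identify $\cY_0$ with $Y_n$ and put $\cL=\cO_{\cY}(\cA+\cB)$. Consider the
 exact sequence
 \[ 0\to\cL^{2}\stackrel{t}{\longrightarrow}\cL^{2}\to
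    \cO_{Y_n}(2A+2B)\to 0 . \]
 By Lemma~\ref{lem-3.1}, multiplication by $t$ is surjective on the stalk at
 $0$ of the coherent sheaf $R^1t_*\cL^2$. This stalk therefore vanishes by
 Nakayama's lemma, and the equation of $\Delta$ extends to a section $G$ of
 $\cL^2$ over a disk $T\ni 0$. Since $\Delta$ is nonsingular and misses $P$,
 we may shrink $T$ so that all the curves $\Delta_t=\{G=0\}\cap\cY_t$ are
 nonsingular.

 Let $\cX\to\cY|_T$ be the double cover $z^2=G$ in the total space of $\cL$.
 It is flat and proper over $T$, its central fiber is $X_n$, and its other
 fibers are nonsingular. Its canonical divisor is the pull-back of
 $K_{\cY}+\cA+\cB$, hence is $\mQ$-Cartier. The divisor $A+B$ is ample on
 $Y_n$ by Nakai's criterion, because it is positive on $A$ and $B$ and its
 complement $\{v\ne 0\}$ is affine. So the family is projective for $T$
 small, and $\cX\to T$ is a $\mQ$-Gorenstein smoothing of $X_n$.

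 For $t\ne 0$, the fiber $\cX_t$ is the double cover of a Hirzebruch surface
 $\cY_t\cong\mF_e$ branched along $\Delta_t\in|2\cA_t+2\cB_t|$. Intersection
 numbers of line bundles are constant in the family, so $\cA_t^2=4$ and
 $\cB_t^2=n-1$ by~\eqref{eq-AB}. Together with $\cA_t\cdot f=2$ and
 $\cB_t\cdot f=1$, this gives
 \[ \cA_t\sim 2C_0+(e+1)f,\qquad \cB_t\sim C_0+\frac{n-1+e}{2}\,f . \]
 In particular $e\equiv n-3\pmod 2$. Since $\cA_t$ is irreducible and
 different from $C_0$, we also have $1-e=\cA_t\cdot C_0\ge 0$. So $e=0$ for
 odd $n$ and $e=1$ for even $n$. Finally
 \[ \Delta_t\sim 6C_0+(n+1+3e)f , \]
 which is the class~\eqref{eq-class}. It is ample, so $\Delta_t$ is
 connected. Hence $\cX_t$ is a Horikawa surface $H(n)$.
\end{proof}

\bigskip

\end{document}
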